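\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\ad{\operatorname{ad}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{On the Converse to Shatz's Specialization Theorem for Surfaces}
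\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over $\C$ whose adjoint group is simple
of rank $r$, and fix a topological type of principal $G$-bundles $\xi$ over
$\PP^2$. It is given by a class $c\in\pi_1(G)$ and by the instanton number
$k=c_2(\ad\xi)/2h^\vee$, where $h^\vee$ is the dual Coxeter number. Every
algebraic bundle of this type has a Harder-Narasimhan reduction with respect to
slope, defined outside a finite set. The type of the reduction is a dominant
rational coweight $\mu$. It satisfies the same integrality conditions as in the
work of Atiyah and Bott on curves \cite{AB}, and the coweights satisfying them
are called the {\sl Atiyah-Bott points\/} for $c$. We write $\cS_\mu$ for the
locus of bundles of type $\mu$ in the stack of all bundles with invariants $c$
and $k$. We write $\mu\le\mu'$ if $\mu'-\mu$ is a nonnegative combination of
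simple coroots. The following theorem is due to Shatz \cite{Sh} for vector
bundles; for general $G$ see Gurjar and Nitsure \cite{GN}.

\begin{main}
The strata $\cS_\mu$ are locally closed. If the closure of $\cS_\mu$ meets
$\cS_{\mu'}$, then $\mu\le\mu'$.
\end{main}

The same holds over any smooth polarized variety, and the problem is to decide
which of the specializations it allows really occur. For curves of positive
genus, Friedman and Morgan \cite{FM} proved that the transitive relation
generated by specialization is the full ordering $\le$, and Schieder \cite{Sd}
described the closures by means of Drinfeld's compactifications. Over a curve
all deformations are unobstructed. Over a surface they are not, and an unstable
stratum can be dense in an irreducible component of the stack. Rank two bundles
on $\PP^2$ were studied from this point of view by Str\o mme \cite{St}, Schafft
\cite{Sc} and B\u anic\u a \cite{Ba}, who constructed families in which the
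type jumps, including nontrivial limits of the trivial bundle. By Str\o mme's
results the stack is connected in this case but has infinitely many irreducible
components; see also \cite{AKW}. On $\PP^3$, the question of Koll\'ar and
Peskine whether a split rank two bundle can have a nonsplit limit is open in
characteristic zero \cite{Ku,KPR}.

In this paper we prove a converse to the theorem above on the plane, for every
$G$ and without passing to a transitive closure. Let $q$ be the Weyl invariant
quadratic form which vanishes on the center and takes the value $1$ on short
coroots. By Bogomolov's inequality, $\cS_\mu$ is empty unless $k+q(\mu)\ge0$.

\begin{thmA}
Let $\mu$ and $\mu'$ be Atiyah-Bott points for $c$, and suppose that
$k+q(\mu)\ge 2r^2$. Then the closure of $\cS_\mu$ meets $\cS_{\mu'}$ if and
only if $\mu\le\mu'$.
\end{thmA}

The hypothesis does not involve $\mu'$, and it differs from Bogomolov's
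necessary condition by a constant depending only on $G$. It holds for every
$\mu$ if $k\ge2r^2$, and for all but finitely many $\mu$ whatever the value of
$k$. For $G=GL(n)$ we have $k+q(\mu)=c_2-\sum_{i<j}\mu_i\mu_j$, and the constant
can be replaced by $(n-1)^2$. In two cases no constant is needed. Call $\mu$
{\sl integral\/} if it lies in the coset $c$ of the coroot lattice. For $GL(n)$
this means that all of the slopes are integers.

\begin{thmB}
Let $\mu$ and $\mu'$ be Atiyah-Bott points for $c$ with $\cS_\mu\neq\emptyset$.
Suppose either that both are integral or that $r=1$. Then the closure of
$\cS_\mu$ meets $\cS_{\mu'}$ if and only if $\mu\le\mu'$. Moreover, the split
bundle defined by a dominant cocharacter $\mu$ specializes to a bundle of every
integral type $\mu'\ge\mu$.
\end{thmB}

The construction can be carried to other surfaces. Let $X$ be a smooth
projective surface with a very ample divisor $H$. We say that a $G$-bundle on
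$X$ has type $\mu\otimes H$ if its Harder-Narasimhan parabolic with respect to
$H$ is the one defined by $\mu$, and each character $\chi$ of this parabolic
gives the line bundle $\cO_X(\chi(\mu)H)$.

\begin{thmC}
Let $d=H^2$, and let $\mu\le\mu'$ be Atiyah-Bott points for $c$. Let $k$ be a
number such that $k+d\,q(y)\in\Z$ for $y\in c$ and
$$k+d\,q(\mu)>2r^2d+h^0(X;K_X+2H).$$
Then there is a $G$-bundle on $X$ of type $\mu'\otimes H$ and instanton number
$k$ which is a limit of bundles of type $\mu\otimes H$.
\end{thmC}

If $\Pic X=\Z\cdot H$, and $G$ is $GL(n)$ or is simply connected, then every
Harder-Narasimhan type has this form. This applies, for example, to a very
general surface of degree at least four in $\PP^3$. We do not know whether the
constant in Theorem~A can be dropped for nonintegral types when both strata are
nonempty. Nor do we treat types which are not proportional to $H$.

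The proofs use reductions to a Borel subgroup with finitely many singular
points of the simplest kind, which we call nodes. Each node is labeled by a
simple root. If the reduction has degree $y$, and exactly $\alpha(y)-1$ nodes
lie on some line, all labeled by $\alpha$, then we deform the bundle so that
these nodes disappear and the degree drops to $y-\alpha^\vee$. The other nodes
do not move, so the step can be repeated. The obstructions lie in groups built
from $H^2(\PP^2;\cO(\beta(y)))$ for the positive roots $\beta$. We have to pass
through degrees $y$ which are not dominant, but we show that they can be chosen
with $\beta(y)\ge-2$, which is exactly the range in which these groups vanish.

The paper is organized as follows. Section 1 fixes notation and recalls the
basic properties of the strata. Section 2 constructs the required chains of
degrees. In Section 3 we define bundles with nodes, compute their invariants,
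and prove that they exist. Section 4 contains the deformation which removes the
nodes on a line. The three theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Notation}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $R$ be the
set of roots, $\Delta$ the set of simple roots, and $\varpi_\alpha$,
$\alpha\in\Delta$, the fundamental weights. A positive root $\beta$ gives a
homomorphism $\varphi_\beta\colon SL(2)\to G$ and a root subgroup
$e_\beta\colon\C\to U_\beta\subset B$. Let $\Lambda=\Hom(\C^*,T)$ and let
$Q\subseteq\Lambda$ be the coroot lattice, so that $c$ is a coset in
$\Lambda/Q$. A point $x\in\Lambda\otimes\R$ is {\sl dominant\/} if
$\alpha(x)\ge0$ for all $\alpha\in\Delta$. The form $q$ is given by
$$q(x)=\frac1{4h^\vee}\sum_{\beta\in R}\beta(x)^2.$$
The number $q(\alpha^\vee)$ is $1$ if $\alpha$ is long, and is $2$ otherwise,
except that it is $3$ for the short roots of $G_2$. In all cases
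$\sum_{\alpha\in\Delta}q(\alpha^\vee)\le2r$.

\begin{defn}
Let $A_c$ be the affine space $c+Q\otimes\R$. The {\sl integral part\/} of
$x\in A_c$ is the largest element $\fl x$ of $c$ with $\fl x\le x$. Thus
$$x=\fl x+\sum_{\alpha\in\Delta}\eps_\alpha(x)\alpha^\vee,\qquad
0\le\eps_\alpha(x)<1.$$
A point $\mu\in A_c$ is an {\sl Atiyah-Bott point\/} for $c$ if it is dominant
and $\eps_\alpha(\mu)=0$ whenever $\alpha(\mu)>0$.
\end{defn}

This agrees with the definition in \cite[\S2.1]{FM}. For such a point,
$\mu-\fl\mu$ is orthogonal to $\mu$, and so
\begin{equation}\label{qfloor}
q(\fl\mu)\ge q(\mu).
\end{equation}
We shall use the maximum principle on the Dynkin diagram, in the following form
\cite[\S3.2]{FM}. It holds because the inverse of the Cartan matrix of any
subdiagram has nonnegative entries.

\begin{lemma}\label{maxp}
Let $v\in Q\otimes\R$ and $I\subseteq\Delta$. If $\varpi_\alpha(v)\ge0$ for
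$\alpha\in I$ and $\alpha(v)\ge0$ for $\alpha\notin I$, then $v\ge0$. \qed
\end{lemma}

\subsection{The strata}

For a dominant point $\mu$, let $P(\mu)\supseteq B$ be the parabolic subgroup
whose Levi factor $M(\mu)$ has simple roots
$\{\alpha\in\Delta:\alpha(\mu)=0\}$. A bundle $\xi$ has type $\mu$ if, outside a
finite set, it has a reduction to $P(\mu)$ such that each character $\chi$ of
$P(\mu)$ gives a line bundle of degree $\chi(\mu)$, and such that the associated
$M(\mu)$-bundle is semistable. The last condition means that, for each
parabolic reduction of the $M(\mu)$-bundle outside a finite set, each dominant
character which is trivial on the center of $M(\mu)$ gives a line bundle of
degree at most zero. The Harder-Narasimhan slopes of $\ad\xi$ are then the
values at $\mu$ of the weights of the adjoint representation \cite{AAB,GN}.

\begin{lemma}\label{nec}
We have $k+q(y)\in\Z$ for all $y\in c$. If $\cS_\mu\neq\emptyset$, then $\mu$ is
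an Atiyah-Bott point for $c$ and $k+q(\mu)\ge0$.
\end{lemma}

\begin{proof}
The split bundle defined by $y$ has instanton number $-q(y)$. Two topological
bundles with the same class $c$ differ by an element of $\pi_3(G)\cong\Z$, and a
generator changes $c_2(\ad\xi)$ by $\pm2h^\vee$ \cite[\S8]{AHS}. This gives the
first statement.

Let $\xi\in\cS_\mu$. Over a general line, the Harder-Narasimhan reduction can be
refined to a reduction to $B$. Its degree $y$ lies in $c$, and $\mu-y$ is a
combination of coroots of $M(\mu)$. Hence $\mu$ is an Atiyah-Bott point.
Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that a semistable torsion
free sheaf on $\PP^2$ of rank $n$ and slope $s$ has
$\operatorname{ch}_2\le ns^2/2$. Adding over the Harder-Narasimhan factors of
$\ad\xi$ gives $-2h^\vee k\le2h^\vee q(\mu)$.
\end{proof}

We shall work with holomorphic bundles, which on a projective surface are
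algebraic. All of the reductions which appear are meromorphic, and hence are
also algebraic. The letter $D$ denotes a small disk with coordinate $t$. A
holomorphic family $\{\xi_t\}_{t\in D}$ is induced near $t=0$ from an algebraic
versal deformation of $\xi_0$, so that $\xi_0$ lies in the closure of
$\{\xi_t:t\neq0\}$ in the stack. We also use without comment that, by Hartogs'
theorem, a bundle with affine structure group has at most one extension across
a subset of codimension two.

\section{Integral parts of dominant points}

\subsection{A lower bound on the positive roots}

The integral part of a dominant point need not be dominant. The next lemma
limits the failure.

\begin{lemma}\label{minustwo}
If $x\in A_c$ is dominant and $\beta$ is a positive root, then
$\beta(\fl x)\ge-2$.
\end{lemma}

\begin{proof}
Let $S=\{\alpha\in\Delta:\beta(\alpha^\vee)>0\}$. This set is nonempty, and so
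$$\beta(\fl x)\ge-\sum_{\alpha\in S}\eps_\alpha(x)\beta(\alpha^\vee)
>-\sum_{\alpha\in S}\beta(\alpha^\vee).$$
Since $\beta(\fl x)$ is an integer, it is enough to show that the last sum is at
most $3$. Let $S_1,\dots,S_m$ be the connected components of $S$ in the Dynkin
diagram. The sums $\gamma_j^\vee=\sum_{\alpha\in S_j}\alpha^\vee$ are mutually
orthogonal coroots. As $\beta(\gamma_j^\vee)>0$, we have
$\gamma_j(\beta^\vee)\ge1$. If $\vartheta_j$ is the angle between $\beta$ and
$\gamma_j$, then
$$\sum_{\alpha\in S}\beta(\alpha^\vee)\le
\sum_j\beta(\gamma_j^\vee)\gamma_j(\beta^\vee)=4\sum_j\cos^2\vartheta_j\le4.$$
The last inequality is strict unless $\beta$ is a linear combination of the
$\gamma_j$. In that case all of the coefficients are positive, so the support
of $\beta$ is $S$. The support of a root is connected. Thus $m=1$,
$\beta=\gamma_1$, and the sum on the left is $2$.
\end{proof}

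\subsection{Chains of simple coroots}

\begin{proposition}\label{chain}
Let $\mu\le\mu'$ be dominant points of $A_c$. Then there is a sequence
$\fl\mu=y_0,y_1,\dots,y_n=\fl{\mu'}$ in $c$, with $n\ge0$, such that
\begin{enumerate}
\item[\rm(i)] $y_i-y_{i-1}=\alpha_i^\vee$ for a simple root $\alpha_i$ with
$\alpha_i(y_i)\ge1$;
\item[\rm(ii)] $\beta(y_i)\ge-2$ for all $i$ and all positive roots $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $\fl\mu\le\fl{\mu'}$. Suppose that $y=\fl x$ with $x$ dominant, and that
$y\ge\fl\mu$ and $y\neq\fl\mu$. We shall find $\alpha\in\Delta$ such that
$\alpha(y)\ge1$, $y-\alpha^\vee\ge\fl\mu$, and $y-\alpha^\vee$ is again the
integral part of a dominant point. The proposition then follows by descending
from $\fl{\mu'}$ and applying Lemma~\ref{minustwo}.

The dominant points $x'$ with $y\le x'\le x$ form a nonempty compact set, and
all of them have integral part $y$. Replace $x$ by one which minimizes
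$\sum_\alpha\varpi_\alpha$. Let $I=\{\alpha\in\Delta:\alpha(x)>0\}$. For
$\alpha\in I$ and small $\delta>0$ the point $x-\delta\alpha^\vee$ is dominant.
By minimality, $\eps_\alpha(x)=0$ for $\alpha\in I$.

Suppose that $\varpi_\alpha(\fl\mu)=\varpi_\alpha(y)$ for every $\alpha\in I$.
Then Lemma~\ref{maxp} applies to $v=\mu-x$. It gives $\mu\ge x\ge y$, and hence
$\fl\mu\ge y$, a contradiction. So there is an $\alpha\in I$ with
$y-\alpha^\vee\ge\fl\mu$. For this $\alpha$ we have
$y-\alpha^\vee=\fl{x-\delta\alpha^\vee}$, and
$$\alpha(y)=\alpha(x)-\sum_{\gamma\in\Delta-\{\alpha\}}
\eps_\gamma(x)\alpha(\gamma^\vee)\ge\alpha(x)>0.\qedhere$$
\end{proof}

\section{Borel bundles with nodes}

\subsection{Definition of a node}

Let $u,v$ be coordinates on a ball centered at a point $z$ of a surface. Away
from $z$, the vector $s=(u,v)$ reduces the trivial $SL(2)$-bundle to the upper
unipotent subgroup. The frames $(s,(0,1/u))$ and $(s,(-1/v,0))$ show that the
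transition function of this reduction, for the cover $\{u\neq0\}$,
$\{v\neq0\}$, is $1/uv$. This is the local model of the Serre construction, and
we transport it to $G$.

\begin{defn}
Let $\beta$ be a positive root. A $B$-bundle on a punctured neighborhood of $z$
has a {\sl node of type $\beta$} at $z$ if, near $z$ and for suitable
coordinates, it is given by the transition function $e_\beta(1/uv)$. A {\sl
nodal bundle\/} is a $B$-bundle $\cB$ on the complement of a finite set
$Z\subset\PP^2$ which has at each $z\in Z$ a node whose type $\alpha_z$ is a
simple root.
\end{defn}

A nonzero constant factor in $1/uv$ can be absorbed in the coordinates. The
bundle induced from $\cB$ extends across a node of type $\beta$ as soon as the
structure group contains $\varphi_\beta(SL(2))$. In particular
$\cB\times_BG$ extends to a $G$-bundle $\xi(\cB)$ on $\PP^2$. The induced bundle
also extends under any homomorphism which kills $U_\beta$. Thus the $T$-bundle
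associated to $\cB$ extends, and there is a unique $y\in\Lambda$ such that each
character $\chi$ of $T$ gives $\cO(\chi(y))$. We call $y$ the {\sl degree\/} of
$\cB$. The class of $\xi(\cB)$ in $\pi_1(G)$ is that of $y$.

\subsection{The invariants of a nodal bundle}

Let $\cB$ be nodal of degree $y$, and let $M$ be the Levi quotient of a
parabolic subgroup containing $B$, possibly $G$ itself. By the remarks above,
the associated $M$-bundle extends to $\PP^2$. A representation
$V=\bigoplus_\chi V_\chi$ of $M$ thus gives a vector bundle $\mathcal V$ on
$\PP^2$. Define the height of $\chi$ to be its value on half the sum of the
positive coroots of $M$. The sum of the weight spaces of height at least $h$ is
stable under $B$, and so defines a saturated subsheaf of $\mathcal V$. The
graded pieces of the resulting filtration are subsheaves
$$\operatorname{gr}_h\mathcal V\subseteq
\bigoplus_{\operatorname{ht}\chi=h}V_\chi\otimes\cO(\chi(y)),$$
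with equality outside $Z$.

\begin{lemma}\label{local}
Let $z$ be a node whose type $\alpha$ is a root of $M$, and let $\mathfrak m$ be
its ideal. Write $V$ as a sum of irreducible modules for
$\varphi_\alpha(SL(2))\cdot T$. Near $z$, the sheaf
$\operatorname{gr}\mathcal V$ is the direct sum of one ideal for each weight
$\chi$ of each summand. If the summand is $\Sym^n\C^2$ and
$\chi(\alpha^\vee)=n-2i$, this ideal is $\mathfrak m^i$. In particular
$i\ge\max(0,-\chi(\alpha^\vee))$.
\end{lemma}

\begin{proof}
Near $z$ the bundle and its filtration are induced from $SL(2)$, and so they
split according to the decomposition of $V$. The filtration of $\Sym^n\cO^2$ is
by the saturated subsheaves $s^{n-i}\cdot\Sym^i\cO^2$. The successive quotients
are $\Sym^i(\cO^2/\cO s)=\Sym^i\mathfrak m=\mathfrak m^i$. The last statement
holds because $0\le i\le n$.
\end{proof}

\begin{corollary}\label{charge}
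The instanton number of $\xi(\cB)$ is $-q(y)+\sum_{z\in Z}q(\alpha_z^\vee)$.
\end{corollary}

\begin{proof}
Apply the lemma to the adjoint representation of $G$. A summand $\Sym^n\C^2$
contributes the colength
$$\sum_{i=0}^n\frac{i(i+1)}2=\frac{n(n+1)(n+2)}6=\frac12\sum_{i=0}^n(n-2i)^2.$$
The total colength at $z$ is therefore
$\frac12\sum_{\beta\in R}\beta(\alpha_z^\vee)^2=2h^\vee q(\alpha_z^\vee)$. Hence
$\operatorname{ch}_2(\ad\xi(\cB))=2h^\vee\bigl(q(y)-\sum_zq(\alpha_z^\vee)\bigr)$.
\end{proof}

Next we show that the position of a few nodes determines the Harder-Narasimhan
type, whatever the remaining data of $\cB$ may be.

\begin{defn}
Let $J\subseteq\Delta$ have $m$ elements. A {\sl $J$-grid\/} is the transverse
intersection of two plane curves of degree $m$, with its $m^2$ points labeled
by the elements of $J$, each label being used $m$ times. If $J$ is empty, so is
the grid.
\end{defn}

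\begin{proposition}\label{type}
Let $\mu$ be an Atiyah-Bott point for $c$, and suppose that $J\subseteq\Delta$
contains $J_0=\{\alpha:\eps_\alpha(\mu)\neq0\}$. Let $\cB$ be a nodal bundle of
degree $\fl\mu$ whose nodes, labeled by their types, include a $J$-grid. Then
$\xi(\cB)$ has type $\mu$.
\end{proposition}

\begin{proof}
Put $y=\fl\mu$ and $M=M(\mu)$. The elements of $J_0$ are roots of $M$, so $y$
and $\mu$ agree on the characters of $P(\mu)$. It remains to see that the
$M$-bundle associated to $\cB$ is semistable. A parabolic reduction of it,
together with a dominant character trivial on the center of $M$, gives a nonzero
map $\cO(e)\to\mathcal V$. Here $V$ is the irreducible representation of $M$
with that highest weight, and $e$ is the degree which we must show is at most
zero. Every weight of $V$ vanishes on $\mu$.

Take the smallest step of the filtration of $\mathcal V$ which contains the
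image. The induced map to the graded piece is nonzero. A nonzero component of
it, of weight $\chi$ say, is a form of degree $\delta=\chi(y)-e\ge0$. By
Lemma~\ref{local}, this form has multiplicity at least
$m_\alpha=\max(0,-\chi(\alpha^\vee))$ at every node of type $\alpha\in J_0$. We
claim that $\delta\ge\sum_{\alpha\in J_0}m_\alpha$. This is clear if $J$ is
empty. Otherwise, a general curve in the pencil of degree $m=\#J$ through the
grid has no component on which the form vanishes, and B\'ezout's theorem gives
$m\delta\ge m\sum_{\alpha\in J_0}m_\alpha$. Now
$$\chi(y)=-\sum_{\alpha\in J_0}\eps_\alpha(\mu)\chi(\alpha^\vee)
\le\sum_{\alpha\in J_0}m_\alpha\le\delta,$$
and so $e\le0$.
\end{proof}

\subsection{Lifting through a unipotent radical}

Let $P$ be a parabolic subgroup with unipotent radical $U$ and Levi quotient
$L$. Let $U=U_1\supseteq U_2\supseteq\cdots$ be the lower central series. Each
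$U_i/U_{i+1}$ is a vector group on which $P$ acts linearly through $L$. For an
$L$-bundle $\eta$, denote the associated vector bundle by $V_i(\eta)$. A {\sl
lift\/} of $\eta$ is a $P$-bundle $\cP$ with an isomorphism $\cP/U\cong\eta$.
Let $W\subset\PP^2$ be finite, and let $\Omega$ be a union of disjoint balls
centered at its points.

\begin{lemma}\label{lift}
\begin{enumerate}
\item[\rm(i)] Let $\eta$ be an $L$-bundle on $\PP^2$ with
$H^2(\PP^2;V_i(\eta))=0$ for all $i$. Then every lift of $\eta$ over $\Omega-W$
extends to a lift over $\PP^2-W$.
\item[\rm(ii)] Let $\eta$ be an $L$-bundle on $\PP^2\times D$ with
$H^2(\PP^2\times D;V_i(\eta))=0$ for all $i$, and let $\eta_0$ be its
restriction to $t=0$. Fix an isomorphism $\eta\cong\eta_0\times D$ over
$\Omega\times D$ which is the identity for $t=0$. Let $\cP_0$ be a lift of
$\eta_0$ over $\PP^2-W$. Then there is a lift of $\eta$ over
$(\PP^2-W)\times D$ which is isomorphic, as a lift, to $\cP_0$ for $t=0$ and to
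$\cP_0\times D$ over $(\Omega-W)\times D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii). Suppose inductively that we have a lift $\cP^i$ of $\eta$ to
$P/U_i$, with isomorphisms $\phi_i$ to $\cP_0/U_i$ for $t=0$ and $\psi_i$ to
$(\cP_0/U_i)\times D$ over $(\Omega-W)\times D$, which agree where both are
defined. For $i=1$ these are the given data.

For an open set $O\subseteq\PP^2\times D$, consider the pairs consisting of a
lift of $\cP^i$ to $P/U_{i+1}$ over $O-(W\times D)$ and a lift of $\phi_i$ to an
isomorphism with $\cP_0/U_{i+1}$. By means of $\psi_i$, the constant family
$(\cP_0/U_{i+1})\times D$ is such a pair for $O=\Omega\times D$; call it the
model. Retain only those pairs which are isomorphic to the model near each point
of $O\cap(W\times D)$. They form a stack on all of $\PP^2\times D$. Its objects
exist locally, and any two are locally isomorphic: along $W\times D$ this holds
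by definition, and elsewhere by local triviality. Outside $W\times D$, the
automorphisms of an object are the sections of $V_i(\eta)$ which vanish for
$t=0$. By Hartogs' theorem the same is true along $W\times D$. The stack is
therefore a gerbe on $\PP^2\times D$ with band $t\cdot V_i(\eta)\cong V_i(\eta)$.

By the hypothesis on $H^2$, this gerbe has a global object
$(\cP^{i+1},\phi_{i+1})$. Since $\Omega\times D$ is Stein,
$H^1(\Omega\times D;V_i(\eta))=0$, and the object is isomorphic to the model
over $\Omega\times D$. This gives $\psi_{i+1}$ and completes the induction. The
proof of (i) is the same, omitting $D$ and $\phi_i$ and taking the given lift as
the model.
\end{proof}

\begin{corollary}\label{exist}
Let $y\in\Lambda$ satisfy $\beta(y)\ge-2$ for all positive roots $\beta$. Then
every finite subset of $\PP^2$, labeled by simple roots, is the set of nodes of
a nodal bundle of degree $y$.
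\end{corollary}

\begin{proof}
Apply Lemma~\ref{lift}(i) with $P=B$, with $\eta$ the $T$-bundle of degree $y$,
and with the required nodes as the lift over $\Omega-W$. The bundles
$V_i(\eta)$ are sums of line bundles $\cO(\beta(y))$, and
$H^2(\PP^2;\cO(a))=0$ for $a\ge-2$.
\end{proof}

\section{Removing the nodes on a line}

\subsection{Statement of the result}

\begin{theorem}\label{move}
Let $\cB$ be a nodal bundle of degree $y$, where $\beta(y)\ge-2$ for all
positive roots $\beta$. Let $\alpha$ be a simple root with $\alpha(y)\ge1$.
Suppose that the line $C$ contains exactly $\alpha(y)-1$ nodes of $\cB$, all of
type $\alpha$. Then there is a family of $G$-bundles $\{\xi_t\}_{t\in D}$ with
$\xi_0\cong\xi(\cB)$ and $\xi_t\cong\xi(\cB_t)$ for $t\neq0$, where $\cB_t$ is a
nodal bundle of degree $y-\alpha^\vee$. The nodes of $\cB_t$ are the nodes of
$\cB$ not lying on $C$, with the same types.
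\end{theorem}

We first construct the family in rank two, and then lift it from a Levi
quotient to a parabolic subgroup. For curves, where the lifting is unobstructed,
this way of lowering a degree by a simple coroot is used in
\cite[\S\S4--5]{FM}.

\subsection{The case of rank two}

The monad in the next proof is the generalized null correlation monad, with the
parameter $t$ in place of one of its four forms. Degenerations of split rank two
bundles of this kind are known; compare \cite{St,Ba,KPR}. What we need is to
prescribe the central fiber and to keep the other zeros of its section fixed.

\begin{proposition}\label{ranktwo}
Let $a\ge1$, and let
$$0\to\cO(a)\xrightarrow{\ s\ }N\to I_Z\to0$$
be an extension on $\PP^2$ with $N$ locally free and $Z$ finite and reduced. Let
$C=\{g=0\}$ be a line containing exactly $a-1$ points of $Z$, and put $Z'=Z-C$.
Then there are a rank two bundle $\cN$ on $\PP^2\times\C$ and a map
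$\tau\colon\cO(a-1)\to\cN$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The restriction of $(\cN,\tau)$ to $t=0$ is isomorphic to
$(N,gs)$.
\item[\rm(ii)] For $t\neq0$, the restriction of $\tau$ vanishes exactly on $Z'$,
and does so transversally.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof all bundles and cohomology groups are algebraic. For $j\ge-2$ and
any finite set $F$, the vanishing of $H^1(\PP^2;\cO(j))$ and $H^2(\PP^2;\cO(j))$
gives
\begin{equation}\label{loccoh}
H^1(\PP^2-F;\cO(j))\cong\bigoplus_{z\in F}H^2_z(\cO(j)).
\end{equation}
Outside $Z$, the bundle $N$ is an extension of $\cO$ by $\cO(a)$. Let $e$ be its
class. Since $s$ vanishes transversally, the component of $e$ at $z\in Z$ is a
nonzero element of the socle of $H^2_z(\cO(a))$, that is, a nonzero multiple of
$1/uv$. Write $e=e'+e''$, where $e'$ collects the components at $Z'$ and $e''$
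those at $Z''=Z\cap C$.

We first realize $e''$. Choose a form $w$ of degree $a-1$ cutting out $Z''$ on
$C$, and a form $f$ of degree $a$ with no zero on $Z''$. Then $t,g,w,f$ have no
common zero on $\PP^2\times\C$. Hence the cohomology of the complex
$$\cO\xrightarrow{(t,\,g,\,w,\,f)^{\mathsf T}}
\cO\oplus\cO(1)\oplus\cO(a-1)\oplus\cO(a)
\xrightarrow{(f,\,-w,\,g,\,-t)}\cO(a)$$
is a rank two bundle $\cM$ with determinant $\cO(a)$. The vector $(0,0,t,g)$
defines a map $\tau\colon\cO(a-1)\to\cM$, which vanishes exactly where $t=g=0$.
For $t=0$ we have $\tau=gs''$, where $s''\colon\cO(a)\to\cM_0$ is given by
$(0,0,0,1)$. The first coordinate defines a map $p\colon\cM_0\to\cO$, and $s''$
and $p$ exhibit $\cM_0$ as an extension of $I_{Z''}$ by $\cO(a)$.

Near $z\in Z''$ the form $f$ is invertible. We may therefore normalize the last
coordinate to be zero and use the two middle ones, $c_1$ and $c_2$, to
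trivialize $\cM_0$. Then
$$s''=-(g,w)/f,\qquad p=(wc_1-gc_2)/f.$$
The splittings $(f/w,0)$ and $(0,-f/g)$ of $p$ differ by $-(f^2/gw)s''$. Thus,
up to sign, the local class of the extension is $f(z)^2/gw$. Forms of degree $a$
take arbitrary values at the $a-1$ points of $Z''$. We can therefore choose $f$
so that $\cM_0$ has class $e''$.

Now we add the points of $Z'$. Since $g$ is invertible at these points,
\eqref{loccoh} gives a class $b\in H^1(\PP^2-Z';\cO(a-2))$ with $g^2b=e'$. Its
components are again nonzero elements of the socles. Represent it by a cocycle
$\{b_{ij}\}$. Define
$$\nu\colon\cM(a-2)\to\cM,\qquad\nu(m)=(\tau\wedge m)\,\tau,$$
where $\det\cM$ is identified with $\cO(a)$ so that $s''\wedge m=p(m)$ for
$t=0$. We have $\nu^2=0$ and $\nu\tau=0$. The automorphisms $1+b_{ij}\nu$ of
$\cM$ thus form a cocycle and fix $\tau$. Regluing $\cM$ by them gives a bundle
$\cN$ on $(\PP^2-Z')\times\C$ together with a map $\tau$.

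Let $z\in Z'$. Over the product of $\C$ with a small affine neighborhood of $z$,
the map $\tau$ splits $\cM$. There $\cN$ is the constant family of extensions
with class $b$. It therefore extends as a bundle across $\{z\}\times\C$, with
$\tau$ vanishing transversally. This proves (ii). For $t=0$ we have
$\nu=g^2s''p$. So outside $Z$ the bundle $\cN_0$ is the extension with class
$e''+g^2b=e$. The resulting isomorphism with $(N,s)$ extends across $Z$, and
this proves (i).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{move}]
Let $P\supset B$ be the parabolic subgroup whose Levi quotient $L$ has the single
simple root $\alpha$, and let $B_L$ be the image of $B$ in $L$. Let $Z$ be the
set of nodes of type $\alpha$ and $W$ the set of all other nodes. The bundle
$\cB\times_BP$ extends across $Z$ to a $P$-bundle $\cP_0$ on $\PP^2-W$. The root
subgroups of the other simple roots lie in the unipotent radical $U$ of $P$.
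Hence $\eta_0=\cP_0/U$ extends across $W$, together with its reduction to $B_L$.

Put $a=\alpha(y)$. The Borel subgroup of $PGL(2)$ is the affine group. Thus the
$PGL(2)$-bundle associated to $\eta_0$, with its Borel reduction, is the
projectivization of a pair $(N,s)$ as in Proposition~\ref{ranktwo}. Let
$(\cN,\tau)$ be the family constructed there. The homomorphism
$$L\to PGL(2)\times L/[L,L]$$
is surjective with finite central kernel. Deform the bundle associated to
$\eta_0$ by taking $\PP(\cN)$ in the first factor and the constant family in the
second. The obstruction to lifting this family to $L$, and the ambiguity in a
lift, lie in cohomology groups with finite constant coefficients. These are the
same for $\PP^2\times D$ as for $\PP^2$. So the family lifts to an $L$-bundle
$\eta$ on $\PP^2\times D$ which extends $\eta_0$.

The map $\tau$ reduces $\eta$ to $B_L$ outside $C\times\{0\}$ and
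$(Z-C)\times D$. For $t=0$ this is the given reduction, restricted to the
complement of $C$. For $t\neq0$ it has nodes of type $\alpha$ at the points of
$Z-C$. Its degree has the value $a-2$ on $\alpha$, and agrees with $y$ on the
characters of $L$. Hence this degree is $y-\alpha^\vee$.

Outside a finite set, $V_i(\eta_0)$ has a filtration whose quotients are line
bundles $\cO(\beta(y))$ with $\beta$ positive. Since $\beta(y)\ge-2$, there is
no nonzero map $V_i(\eta_0)\to\cO(-3)$. By Serre duality
$H^2(\PP^2;V_i(\eta_0))=0$. After shrinking $D$ the same holds for every $t$.
As $D$ is Stein, it follows that $H^2(\PP^2\times D;V_i(\eta))=0$.

Choose the balls $\Omega$ around $W$ disjoint from $C\cup Z$. The
$B_L$-reduction of $\eta$ is defined on $\Omega\times D$, whose components are
contractible and Stein, and so it is trivial there. We may thus identify $\eta$
with $\eta_0\times D$ over $\Omega\times D$, compatibly with the reductions to
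$B_L$ and by the identity for $t=0$. Lemma~\ref{lift}(ii) gives a lift $\cP$ of
$\eta$ over $(\PP^2-W)\times D$ which extends $\cP_0$ and is constant near $W$.
Therefore $\cP\times_PG$ extends across $W\times D$ to a family $\{\xi_t\}$ with
$\xi_0\cong\xi(\cB)$.

For $t\neq0$, let $\cB_t\subset\cP_t$ be the preimage of the $B_L$-reduction of
$\eta_t$. It has degree $y-\alpha^\vee$, and near $W$ it is isomorphic to $\cB$.
Near a point of $Z-C$ the bundle $\cP_t$ is trivial, and $\cB_t$ is given by a
map to $P/B=\PP^1$ of the form $[u:v]$, with $u,v$ local coordinates. This is a
node of type $\alpha$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The plane}

Theorems A and B are both consequences of the following statement.

\begin{theorem}\label{precise}
Let $\mu\le\mu'$ be Atiyah-Bott points for $c$. Let $J$ be the set of simple
roots $\alpha$ for which $\eps_\alpha(\mu)$ or $\eps_\alpha(\mu')$ is nonzero,
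and put $\kappa=\#J\cdot\sum_{\alpha\in J}q(\alpha^\vee)$. If
$k+q(\fl\mu)\ge\kappa$, then the closure of $\cS_\mu$ meets $\cS_{\mu'}$. In
particular, both strata are nonempty.
\end{theorem}

\begin{proof}
By Lemma~\ref{nec}, $k+q(\fl\mu)-\kappa$ is a nonnegative integer. Let $Z_0$
consist of a $J$-grid and this many further points, the latter labeled by a long
simple root. Take $y_0,\dots,y_n$ and $\alpha_1,\dots,\alpha_n$ as in
Proposition~\ref{chain}. Choose distinct lines $C_1,\dots,C_n$ which miss $Z_0$.
On $C_i$ choose a set $Z_i$ of $\alpha_i(y_i)-1$ points lying on none of the
other lines, and label them by $\alpha_i$.

Let $\cK_i$ be the set of all bundles $\xi(\cB)$, where $\cB$ is nodal of degree
$y_i$ with labeled set of nodes $Z_0\cup\dots\cup Z_i$. By
Corollary~\ref{exist}, $\cK_n$ is nonempty. By Theorem~\ref{move}, applied to
the line $C_i$, every member of $\cK_i$ lies in the closure of $\cK_{i-1}$.
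Hence $\cK_n$ lies in the closure of $\cK_0$.

The members of $\cK_0$ have class $c$, and by Corollary~\ref{charge} they have
instanton number $k$. The same is then true of the members of $\cK_n$. Since the
grid is among the nodes at both ends of the chain, Proposition~\ref{type} gives
$\cK_0\subseteq\cS_\mu$ and $\cK_n\subseteq\cS_{\mu'}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The condition $\mu\le\mu'$ is necessary by the semicontinuity theorem. It is
sufficient by Theorem~\ref{precise} and \eqref{qfloor}, because
$\kappa\le2r^2$. If $G$ is simply laced, then $\kappa\le r^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\mu\le\mu'$. If both points are integral, then $\kappa=0$, and the
hypothesis of Theorem~\ref{precise} holds by Lemma~\ref{nec}. If in addition
$k=-q(\mu)$, then $Z_0$ is empty. A $B$-bundle on $\PP^2$ reduces to $T$, since
$H^1$ of every line bundle vanishes. So in this case $\cK_0$ consists of the
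split bundle alone, which proves the last assertion.

Now let $r=1$ and $\mu\neq\mu'$. Then $\alpha(\mu')>0$ for the simple root
$\alpha$, so $\mu'$ is integral. If $\mu$ is not integral, then $\alpha(\mu)=0$
and $\eps_\alpha(\mu)=1/2$. Hence $\kappa=1$ and $q(\fl\mu)=1/4$. By
Lemma~\ref{nec}, $k\ge0$ and $k+1/4$ is an integer. It is therefore at least
$1$, and Theorem~\ref{precise} applies.
\end{proof}

\begin{remark}
For $r=1$ the points $y_1,\dots,y_n$ are all of the Atiyah-Bott points greater
than $\mu$ and at most $\mu'$, and $\cK_i\subseteq\cS_{y_i}$ for $i\ge1$. Thus
the closures of any finite collection of nonempty strata have a common point.
\end{remark}

\subsection{Other surfaces}

\begin{proof}[Proof of Theorem C]
A general projection gives a finite map $\pi\colon X\to\PP^2$ of degree $d$ with
$\pi^*\cO(1)=\cO_X(H)$. Carry out the construction in the proof of
Theorem~\ref{precise}, taking $Z_0$ to be just a $J$-grid, and placing all nodes
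off the branch curve. The pullbacks of the nodal bundles then have $d$ nodes
over each node in the plane. The associated $G$-bundles have instanton number
$d(\kappa-q(y_0))$. By the hypothesis and \eqref{qfloor},
$$n_0=k-d\bigl(\kappa-q(y_0)\bigr)$$
is an integer greater than $h^0(X;K_X+2H)$. We shall add $n_0$ nodes whose type
is the highest root $\theta$.

Let $F\subset X$ consist of $n_0$ general points. Since $\theta(y_0)\ge-2$, no
nonzero section of $K_X-\theta(y_0)H$ vanishes at $n_0-1$ of them. So the
evaluations at the points of $F$ satisfy a linear relation with all coefficients
nonzero. By Serre duality and the local cohomology sequence, there is a class
$$b_0\in H^1\bigl(X-F;\cO_X(\theta(y_0)H)\bigr)$$
whose component at each point of $F$ is a nonzero multiple of $1/uv$. Let $g_i$
be the pullback of an equation of $C_i$; it has no zero on $F$. As
$\theta(\alpha_i^\vee)\ge0$, we can define
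$$b_i=g_i^{\,\theta(\alpha_i^\vee)}b_{i-1}\in
H^1\bigl(X-F;\cO_X(\theta(y_i)H)\bigr).$$

The subgroup $U_\theta$ is normal in $B$. Hence, for $\cB$ of degree $y_i$, the
line bundle $\cO_X(\theta(y_i)H)$ is a sheaf of automorphisms of $\pi^*\cB$.
Regluing by a nonzero multiple of $b_i$ gives a $B$-bundle with the same
$T$-bundle, the same nodes as $\pi^*\cB$, and further nodes of type $\theta$ at
$F$. Let $\cK_i'$ be the set of $G$-bundles on $X$ obtained in this way from the
nodal bundles defining $\cK_i$. The local computations in Lemma~\ref{local} and
Corollary~\ref{charge} apply to a node of any positive type. Since
$q(\theta^\vee)=1$, the members of $\cK_0'$ have instanton number $k$.

We claim that $\cK_i'$ lies in the closure of $\cK_{i-1}'$. Let $\xi$ be the
bundle on $\PP^2\times D$ given by Theorem~\ref{move}. The proof of that theorem
also gives a meromorphic reduction of $\xi$ to $B$, defined outside
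$C_i\times\{0\}$ and the remaining nodes. The highest root space then defines a
map
$$\nu\colon\cO(\theta(y_{i-1}))\to\ad\xi$$
on $\PP^2\times D$. For $t=0$ it factors through the subsheaf
$\cO(\theta(y_i))\subset\ad\xi_0$, and the factor has no zeros off $C_i$. This
factor is thus a nonzero constant times the $\theta(\alpha_i^\vee)$-th power of
the equation of $C_i$. Reglue $\pi^*\xi$ over $(X-F)\times D$ by the
exponential of $\nu$ applied to a cocycle for $\lambda b_{i-1}$, where
$\lambda\in\C^*$. Near $F\times D$ the result is given by the transition
function $e_\theta(1/uv)$, so it extends to $X\times D$. Its fibers for $t\neq0$
lie in $\cK_{i-1}'$. Its central fiber is $\pi^*\xi_0$ reglued by a multiple of
$b_i$, and every nonzero multiple occurs for some $\lambda$. This proves the
claim.

Finally, the proof of Proposition~\ref{type} applies to $\cK_0'$ and $\cK_n'$.
In the notation of that proof, a nonzero map from a line bundle $\mathcal L$ to
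$\mathcal V$ gives an effective divisor in the class $\chi(y)H-\mathcal L$. It
has multiplicity at least $m_\alpha$ at each of the $md$ points of type
$\alpha\in J_0$ over the grid. Intersecting with a general member of the
pulled-back pencil, or with $H$ if $J$ is empty, gives
$$d\chi(y)-\mathcal L\cdot H\ge d\sum_{\alpha\in J_0}m_\alpha\ge d\chi(y).$$
Thus $\mathcal L\cdot H\le0$. So the members of $\cK_0'$ have type
$\mu\otimes H$ and those of $\cK_n'$ have type $\mu'\otimes H$. As $\cK_n'$ is
nonempty and lies in the closure of $\cK_0'$, the theorem follows.
\end{proof}

\subsection{An example}

Ampleness of $H$ alone is not enough in Theorem~C. Let $G=SL(2)$, and let $H$ be
ample with $H^0(X;\cO_X(H))=0$. Suppose that a bundle $E$ with maximal
destabilizing subsheaf $\cO_X(2H)$ were a limit of bundles containing
$\cO_X(H)$. By semicontinuity there would be a nonzero map $\cO_X(H)\to E$. Its
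composite with the projection to $E/\cO_X(2H)\subseteq\cO_X(-2H)$ is zero, so it
would give a nonzero section of $\cO_X(H)$. Hence there is no specialization from
type $\alpha^\vee\otimes H$ to type $2\alpha^\vee\otimes H$, for any value of
$k$.

\end{document}
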